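\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{tikz-cd}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\B{{\mathbb B}}
\def\M{\mathcal{M}}
\def\D{\mathscr{D}}
\def\K{\mathrm{K}}
\newcommand{\MK}{\M^{\K}}
\newcommand{\MG}{\M^{\mathrm{GIT}}}
\newcommand{\Xtor}{\overline{\B^9/\Gamma}^{\mathrm{tor}}}
\newcommand{\XBB}{\overline{\B^9/\Gamma}^{\mathrm{BB}}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}

\begin{document}

\title[The prime 11 and the Eisenstein Deligne-Mostow variety]
{The prime 11 and the compactifications of the ancestral Eisenstein Deligne-Mostow variety}
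\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The moduli space of $12$ unordered points on $\P^1$ has a Kirwan compactification and, through its ball quotient model, a toroidal compactification. By a theorem of Hulek, Kond\={o} and Maeda, these are not $K$-equivalent, the period map lifts in neither direction, and the first is not semi-toroidal. We deduce all three statements from one observation: the Kirwan boundary contains exactly one quotient singularity of order divisible by $11$, and the toroidal boundary contains none. The same argument separates the Kirwan blow-up from the symmetric quotient of Hassett's space for every $n\geq 6$ such that $n-1$ is prime.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Compactifications of the moduli space of 12 points}
Let $\MG=\P^{12}/\!/\PGL_2(\C)$ be the GIT moduli space of $12$ unordered points on $\P^1$. It consists of the stable locus $U$ and one further point $c_{6,6}$, given by two points of multiplicity $6$. Deligne-Mostow theory identifies $U$ with a ball quotient $\B^9/\Gamma$, and this extends to an isomorphism $\phi$ from $\MG$ to the Baily-Borel compactification.

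Each description comes with its own partial resolution, namely the Kirwan blow-up $\MK$ and the toroidal compactification:
\[
\begin{tikzcd}
\MK \arrow[r,dashed] \arrow[d,"f"'] & \Xtor \arrow[d,"\pi"]\\
\MG \arrow[r,"\phi","\sim"'] & \XBB.
\end{tikzcd}
\]
Both are projective varieties with finite quotient singularities. Each is obtained from $U$ by adding one prime divisor, which we call $\Delta$ and $T$ respectively.

\subsection{Main results}
Our aim is a short proof of the following result.

\begin{thm}[{Hulek-Kond\={o}-Maeda \cite[Theorem 1.4]{HKM24}}]
\label{thm:main}
With the notation above:
\begin{enumerate}
\item The compactification $\MK$ of $\B^9/\Gamma$ is not semi-toroidal.
\item There is no morphism $\MK\to\Xtor$ lifting $\phi$, and no morphism $\Xtor\to\MK$ lifting $\phi^{-1}$.
\item There is no $K$-equivalence between $\MK$ and $\Xtor$. In particular, there is no isomorphism between them as abstract varieties.
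\end{enumerate}
\end{thm}

All three parts follow in a few lines from a numerical statement.

\begin{thm}
\label{thm:eleven}
The rational number $\bigl(K_{\MK}\bigr)^9-\bigl(K_{\Xtor}\bigr)^9$, written in lowest terms, has denominator divisible by $11$. In particular, it is not zero.
\end{thm}

We compute neither of the two terms. The denominator of their difference is controlled by the singularities along $\Delta$ and $T$. The form $x^{11}y+y^{12}$ gives a cyclic quotient singularity of order $11$ on $\Delta$, and we shall see that no other boundary point can cancel its contribution.

\subsection{Relation to previous work}
In \cite{HKM24}, part (2) is proved by comparing how the discriminant meets $\Delta$ and $T$, with the help of a computer calculation. For part (3), the discrepancies of $f$ and $\pi$ and the number $T^9$ are calculated. Both arguments rely on the theorem of Gallardo, Kerr and Schaffler \cite{GKS21}, which describes $\Xtor$ as a quotient of a Hassett space, and on the geometry of these spaces \cite{Has03,KM11}. Part (1) is obtained from the log minimal model program. Hulek and Maeda \cite{HM25b} later extended (1) and (2) to other Deligne-Mostow varieties, again by analysing the discriminant.

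Our proof of Theorem \ref{thm:main} uses none of these ingredients. Apart from the isomorphism $\phi$, it needs only the constructions of the compactifications and one weighted blow-up.

Several ideas are taken from earlier work. The comparison of the top self-intersection numbers of the canonical classes is due to Casalaina-Martin, Grushevsky, Hulek and Laza \cite{CMGHL24}, who treated cubic surfaces. They also noted that the failure of $K$-equivalence prevents the period map from lifting. That (2) implies (1) is observed in \cite[Subsection 6.1]{HKM24}. Denominators already occur in \cite{CMGHL24,HM25a,HKM24}, where one picks a prime that does \emph{not} divide the orders of the stabilizers on the Kirwan divisor and compares with an explicit value on the toroidal side. The new point here is to pick a prime that \emph{does} occur on the Kirwan divisor, at exactly one point. This makes explicit values unnecessary.

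\subsection{Basic concepts}
\label{subsec:concepts}
All varieties are complex, and Weil divisors have integer coefficients. For a prime $p$, let $\Z_{(p)}$ be the ring of rational numbers with denominator prime to $p$.

Suppose that the analytic germ of a variety at a point is $(\C^d,0)/H$ for a finite group $H$. Then for every Weil divisor $D$, the divisor $|H|D$ is Cartier at this point: it is cut out by the norm of a local equation of the pullback of $D$ to $\C^d$. We call the point \emph{$p$-free} if $H$ can be chosen of order prime to $p$. We say that it has \emph{type} $\frac1p(w_1,\dots,w_d)$ if $H=\mu_p$ acts by $z_i\mapsto\zeta^{w_i}z_i$.

Two normal projective $\Q$-Gorenstein varieties $X,Y$ of dimension $d$ are \emph{$K$-equivalent} if there are birational morphisms $g_X:Z\to X$ and $g_Y:Z\to Y$ from a smooth projective variety with $g_X^*K_X\sim_\Q g_Y^*K_Y$. The induced map $X\dashrightarrow Y$ may be arbitrary. By the projection formula, $K$-equivalence implies $K_X^d=K_Y^d$. The same definition and remark apply to \emph{log $K$-equivalence} of pairs.

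Semi-toroidal compactifications were introduced by Looijenga \cite{Loo03}; see also \cite[Section 3]{AEH24}. We use only that they lie below the toroidal compactification: for each semi-toroidal compactification $X$ of $\B^9/\Gamma$, the identity of $\B^9/\Gamma$ extends to a morphism $\Xtor\to X$.

\subsection{Organization of the paper}
In Section \ref{sec:prelim} we recall the two constructions and look for elements of order $11$ in the stabilizers of boundary points. Theorems \ref{thm:main} and \ref{thm:eleven} are proved in Section \ref{sec:denominators}. Section \ref{sec:applications} gives two further consequences of the method.

\section{Preliminaries}
\label{sec:prelim}

\subsection{The ball quotient and its toroidal boundary}
Let $\omega$ be a primitive cube root of unity. By \cite{Mos86} and \cite[Theorem 5.1]{All00}, there are a Hermitian $\Z[\omega]$-lattice $\Lambda$ of signature $(1,9)$, with unitary group $\Gamma$, and an isomorphism $\phi:\MG\to\XBB$ that takes $c_{6,6}$ to the unique cusp. Here $\B^9$ is the set of positive lines in $\Lambda_\C=\Lambda\otimes_{\Z[\omega]}\C$. We need no further information about $\Lambda$.

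We recall the construction of the toroidal boundary \cite[Chapter III]{AMRT10}. Represent the cusp by a primitive isotropic vector $u\in\Lambda$. Up to scalars, which act trivially on $\B^9$, the stabilizer of the cusp is the stabilizer $\Gamma_u$ of the vector $u$. Normalizing by $(v,u)=1$, we view $\B^9$ as a bundle of half-planes over the $8$-dimensional affine space
\[
A=\{v\in\Lambda_\C\mid (v,u)=1\}/\C u .
\]
The kernel $\Theta$ of the action of $\Gamma_u$ on $A$ is the infinite cyclic group of transvections $v\mapsto v+\sqrt{-1}\,t\,(v,u)u$, $t\in\R$, that lie in $\Gamma$. The quotient $\B^9/\Theta$ is a bundle of punctured discs over $A$. Filling in the punctures adds a copy of $A$ and gives a manifold on which $\Gamma_u/\Theta$ acts properly discontinuously. Near $T=A/\Gamma_u$, the variety $\Xtor$ is the quotient by this action.

\begin{lem}
\label{lem:toroidal}
Every point of $T$ is an $11$-free point of $\Xtor$.
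\end{lem}

\begin{proof}
Let $H\subset\Gamma_u/\Theta$ be the stabilizer of a point of $A$. This finite group acts faithfully on $A$ by affine maps with a common fixed point. Taking linear parts therefore embeds $H$ in
\[
\GL\bigl((u^\perp\cap\Lambda)/\Z[\omega]u\bigr)\cong\GL_8(\Z[\omega]).
\]
An element of order $11$ would have a primitive $11$th root of unity as an eigenvalue. This is impossible, because such a root has degree $10>8$ over $\Q(\omega)$.
\end{proof}

\subsection{The Kirwan blow-up and a Luna slice}
Put $G=\PGL_2(\C)$. The space of binary forms of degree $12$ has the basis
\[
e_j=x^{6+j}y^{6-j},\qquad -6\leq j\leq 6 .
\]
The diagonal torus $\C^\times\subset G$ acts on $e_j$ with weight $j$, and on the Lie algebra $\mathfrak g$ with weights $-1,0,1$. The point $c_{6,6}$ corresponds to the orbit $O=G\cdot[e_0]$. The stabilizer of $[e_0]$ is $R=\C^\times\rtimes S_2$, and the elements of $R\setminus\C^\times$ exchange $\C e_j$ with $\C e_{-j}$. Since $\mathfrak g\cdot e_0=\C e_{-1}\oplus\C e_1$, the normal space to $O$ at $[e_0]$ is
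\[
N=\bigoplus_{2\leq|j|\leq6}\C e_j .
\]

Let $P$ be the blow-up of $(\P^{12})^{\mathrm{ss}}$ along $O$. Its exceptional divisor is $G\times_R\P(N)$. Kirwan's construction \cite[Sections 3, 6, 7]{Kir85} has the following properties; for the second, see also \cite[Lemma 1.6.1]{OG97}.
\begin{itemize}
\item All semistable points of $P$ are stable, and $\MK=P^{\mathrm{s}}/G$. The complement $\Delta$ of $U$ is the image of the stable part of the exceptional divisor.
\item A point $[v]\in\P(N)$ is $G$-stable if and only if it is $R$-stable in $\P(N)$, that is, if and only if both a positive and a negative weight occur in $v$.
\end{itemize}
By Luna's slice theorem \cite{Lun73}, the germ of $\MK$ at the image of $q\in P^{\mathrm s}$ is that of $(T_qP/\mathfrak g)/G_q$ at the origin. For $q\in\P(N)$, the stabilizer $G_q$ is contained in $R$.

\begin{lem}
\label{lem:kirwan}
Let $Q\in\Delta$ be the image of $q=[e_5+e_{-6}]\in\P(N)$.
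\begin{enumerate}
\item Every point of $\Delta\setminus\{Q\}$ is an $11$-free point of $\MK$.
\item The point $Q\in\MK$ has type $\frac1{11}(1,1,2,3,4,5,8,9,10)$, and $K_{\MK}$ is not Cartier at $Q$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The only subgroup of order $11$ in $R$ is $\mu_{11}\subset\C^\times$. If it fixes a stable point $[v]\in\P(N)$, then the weights occurring in $v$ are congruent modulo $11$ and take both signs. Hence the set of these weights is $\{5,-6\}$ or $\{-5,6\}$. All such points lie in the $R$-orbit of $q$.

(2) An element $\lambda\in\C^\times$ fixes $q$ exactly when $\lambda^5=\lambda^{-6}$, and no element of $R\setminus\C^\times$ fixes $q$. Thus $G_q=\mu_{11}$. Its weights on $T_qP$ are
\[
\begin{array}{ll}
-1,\ 1 & \text{along } O,\\
j-5\quad(2\leq|j|\leq6,\ j\neq5) & \text{along } \P(N),\\
5 & \text{normal to the exceptional divisor.}
\end{array}
\]
Modulo $11$, the second row reads $0,1,2,3,4,8,9,10,1$. Removing the weights $-1,0,1$ of $\mathfrak g$ from the whole list leaves the stated type.

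A local generator of the canonical sheaf at $Q$ would pull back to a $\mu_{11}$-invariant $9$-form which does not vanish at $0\in\C^9$. There is no such form, since the weights add up to $43\not\equiv0\pmod{11}$.
\end{proof}

\begin{rem}
The same calculation shows that the stable point $[e_3+e_{-6}]$ has stabilizer $\mu_9$. The proof of \cite[Theorem 4.2]{HKM24} uses that the stabilizers on $\Delta$ have order prime to $3$, so that step appears to need a correction. Our argument does not depend on it.
\end{rem}

\section{Denominators and the failure of $K$-equivalence}
\label{sec:denominators}

\subsection{Comparing two compactifications}

\begin{prop}
\label{prop:compare}
Let $p$ be a prime. Let $X$ and $Y$ be projective varieties of dimension $d\geq2$ with finite quotient singularities, containing a common dense open subset $U$. Let $D_X$ and $D_Y$ be Weil divisors on $X$ and $Y$ which agree on $U$.
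\begin{enumerate}
\item If all points of $X\setminus U$ and $Y\setminus U$ are $p$-free, then $D_X^d-D_Y^d\in\Z_{(p)}$.
\item Suppose instead that there is a single exception $Q\in X\setminus U$, of type $\frac1p(w_1,\dots,w_d)$ with $w_1=1$ and $0<w_i<p$. If $D_X$ is not Cartier at $Q$, then $D_X^d-D_Y^d\notin\Z_{(p)}$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The locus where a divisor is Cartier is Zariski open. By Subsection \ref{subsec:concepts} and quasi-compactness, there is thus an integer $m$ prime to $p$ such that $mD_X$ and $mD_Y$ are Cartier near $X\setminus U$ and $Y\setminus U$ respectively.

Let $Z$ be the normalization of the closure of the diagonal $U\subset X\times Y$. Under either projection, the preimage of $U$ in $Z$ is $U$. Hence the pullbacks $L$ and $L'$ of $mD_X$ and $mD_Y$ to $Z$ are $\Q$-Cartier divisors which agree on $U$ and are Cartier near $Z\setminus U$. It follows that $L-L'=\sum_j n_jF_j$ with $n_j\in\Z$ and prime divisors $F_j\subset Z\setminus U$, and that $L$ and $L'$ restrict to line bundles on each $F_j$. Therefore
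\[
m^d\bigl(D_X^d-D_Y^d\bigr)=L^d-(L')^d=\sum_j n_j\sum_{i=0}^{d-1}\bigl(L|_{F_j}\bigr)^i\bigl(L'|_{F_j}\bigr)^{d-1-i}\in\Z .
\]

(2) Let $\beta:X'\to X$ be the weighted blow-up of $Q$ with weights $\frac1p(w_1,\dots,w_d)$; see for instance \cite[Proposition 2.9]{CJL20}. Its exceptional divisor is $E\cong\P(w_1,\dots,w_d)$, and the coordinate $z_i$ has order $w_i/p$ along $E$. Near $E$, the variety $X'$ is covered by $d$ charts of the form $\C^d/\mu_{w_i}$. As $w_i<p$, all points of $X'\setminus U$ are $p$-free.

The first chart is smooth, with coordinates $t_1=z_1^p$ and $t_i=z_i/z_1^{w_i}$ for $i\geq 2$. In this chart $E$ is given by $t_1=0$, and the strict transform $S_i$ of $\{z_i=0\}$ by $t_i=0$. The origin of the chart is the only common point of $E,S_2,\dots,S_d$. Since $S_i+\frac{w_i}{p}E$ is numerically trivial on $E$, we obtain
\begin{equation}
\label{eq:Ed}
1=E\cdot S_2\cdots S_d=\frac{w_2\cdots w_d}{(-p)^{d-1}}\,E^d .
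\end{equation}

The pullback of $D_X$ to $(\C^d,0)$ is the divisor of a meromorphic function $\psi$ which is semi-invariant under $\mu_p$. Write its order along $E$ as $a/p$ with $a\in\Z$, so that $\psi(\zeta\cdot z)=\zeta^a\psi(z)$. Then $p\nmid a$, for otherwise $\psi$ would descend to a local equation of $D_X$ at $Q$. The strict transform of $D_X$ is $D_{X'}=\beta^*D_X-\frac apE$, and \eqref{eq:Ed} gives
\[
D_X^d-D_{X'}^d=-\Bigl(-\frac ap\Bigr)^dE^d=\frac{a^d}{p\,w_2\cdots w_d}\notin\Z_{(p)} .
\]
On the other hand, $D_{X'}^d-D_Y^d\in\Z_{(p)}$ by (1). Adding the two differences proves the claim.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{thm:eleven}]
The divisors of a non-zero rational $9$-form are canonical divisors on $\MK$ and $\Xtor$ which agree on $U$. By Lemmas \ref{lem:toroidal} and \ref{lem:kirwan}, Proposition \ref{prop:compare} (2) applies to them with $p=11$.
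\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $K$-equivalence preserves $K^9$, part (3) follows from Theorem \ref{thm:eleven}.

For (2), suppose that $h:X\to Y$ is a lift of $\phi$ or of $\phi^{-1}$, where $X$ and $Y$ are the two compactifications in the appropriate order. Then $h$ is surjective and is the identity on $U$. So it maps the prime divisor $X\setminus U$ onto the prime divisor $Y\setminus U$, and hence contracts no divisor. This gives $K_X=h^*K_Y$, contradicting (3).

Finally, if $\MK$ were semi-toroidal, then $\phi^{-1}$ would lift to a morphism $\Xtor\to\MK$, contradicting (2). This proves (1).
\end{proof}

\section{Two applications: log $K$-equivalence and other numbers of points}
\label{sec:applications}

\subsection{Failure of log $K$-equivalence}
Let $\widetilde\D\subset\MK$ and $\overline H\subset\Xtor$ be the closures of the discriminant divisor of $U$. We recover \cite[Theorem 1.6]{HKM24}, for any standard coefficient.

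\begin{cor}
Let $c=1-\frac1m$ for an integer $m\geq1$. Then $(\MK,c\widetilde\D+\Delta)$ and $(\Xtor,c\overline H+T)$ are not log $K$-equivalent.
\end{cor}

\begin{proof}
For a general form $F$ and small $s$, the roots of $e_0+sF$ form two clusters of six points, at mutual distances of order $|s|^{1/6}$. Hence the discriminant vanishes along $O$ to order $2\cdot30/6=10$. Near $[e_0]$ it has a $\C^\times$-invariant equation.

In the Luna slice at $q$, the divisor $\widetilde\D+10\Delta$ therefore has an equation of weight $0$ for $\mu_{11}$. By the proof of Lemma \ref{lem:kirwan}, the divisors $\Delta$ and $K_{\MK}$ have equations of weights $5$ and $-43$. Thus $\widetilde\D$ has weight $-50\equiv5$, and the Weil divisor $m(K_{\MK}+c\widetilde\D+\Delta)$ has weight
\[
-43m+5(m-1)+5m\equiv-5\pmod{11}.
\]
So it is not Cartier at $Q$. By Proposition \ref{prop:compare} (2), the two log canonical divisors have different top self-intersection numbers.
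\end{proof}

\subsection{Other numbers of points}
For $n=2k$, let $\M_n^{\K}$ be the Kirwan blow-up of $\P^n/\!/G$. Let $\overline\M_{0,\mathcal A}$ be Hassett's smooth projective moduli space of $n$-pointed stable rational curves with all weights equal to $\frac1k+\epsilon$ \cite{Has03}. It is asked in \cite[Question 1.2]{HKM24} whether $\overline\M_{0,\mathcal A}/S_n$ and $\M_n^{\K}$ coincide. We obtain a negative answer for infinitely many $n$. The case $n=8$ is due to Hulek and Maeda \cite[Theorem 1.3]{HM25a}.

\begin{cor}
If $n\geq6$ and $p=n-1$ is prime, then $\M_n^{\K}$ and $\overline\M_{0,\mathcal A}/S_n$ are not $K$-equivalent.
\end{cor}

\begin{proof}
By \cite[Theorem 1.1]{KM11}, the space $\overline\M_{0,\mathcal A}$ is a blow-up of $(\P^1)^n/\!/G$ at its strictly semistable points, which correspond to the partitions of the $n$ labels into two halves. Hence $\overline\M_{0,\mathcal A}/S_n$ compactifies the stable locus of $\P^n/\!/G$. The stabilizers of its boundary points have order dividing $2(k!)^2$, so these points are $p$-free.

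The proof of Lemma \ref{lem:kirwan} applies to $\M_n^{\K}$, with weights $2\leq|j|\leq k$ and $q=[e_{k-1}+e_{-k}]$. All boundary points other than the image of $q$ are $p$-free. The group $G_q=\mu_p$ acts on the Luna slice with weights
\[
k-1\qquad\text{and}\qquad j-(k-1)\quad\bigl(2\leq|j|\leq k,\ j\neq k-1,-k\bigr).
\]
These are non-zero modulo $p$, the weight for $j=k$ is $1$, and their sum is $1-(2k-5)(k-1)\equiv-1\pmod p$. Hence Proposition \ref{prop:compare} (2) applies to the canonical divisors.
\end{proof}

\end{document}
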